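\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\hake}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[The quadratic term in the backscattering transformation]{The range of exponents for the quadratic term in the backscattering transformation}
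\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_2$ be the bilinear operator associated with the quadratic term of the backscattering transformation in odd dimension $n\ge3$. We determine the triples of weighted Sobolev spaces between which $B_2$ is continuous, except for a set of codimension two in the space of the six exponents. The closure of the range is an explicit polyhedron. In particular, we find the optimal simultaneous gain of decay and regularity, the spaces that $B_2$ preserves, and those on which it gains a full derivative.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $n\ge3$ be odd, and put $m=(n-3)/2$, $k=(n-2)/2$. By Corollary~10.7 of \cite{M}, the second order term of the backscattering transformation in $\RR^n$ is given by the symmetric bilinear operator
\begin{equation}\label{B2}
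B_2(f,g)(x)=\iint E(y,z)f\Big(x+\frac{y+z}2\Big)g\Big(x-\frac{y-z}2\Big)\dd y\dd z ,
\end{equation}
where $E(y,z)=4^{-1}(\ii\pi)^{1-n}\delta^{(n-2)}(|y|^2-|z|^2)$. Let $H_{(a,b)}$ be the space with norm $\norm u_{(a,b)}=\norm{\hake x^a\hake D^bu}$, where $\norm\cdot$ is the $L^2$ norm. We call $\sigma=(a',b',a'',b'',a,b)\in\RR^6$ \emph{admissible} if
\[
\norm{B_2(f,g)}_{(a,b)}\le C\norm f_{(a',b')}\norm g_{(a'',b'')},\qquad f,g\in C_0^\infty(\RR^n).
\]
Belti\c t\u a and Melin (Theorem~1.1 of \cite{BM}) proved that $\sigma$ is admissible when
\begin{equation}\label{old}
\begin{gathered}
0<a<m+\hf+\min(a',a''),\quad a\le a'+a''-\hf,\quad 0\le b<1+\min(b',b''),\\
b+m\le b'+b'',\quad a+b<\hf+\min(a',a'')+\min(b',b'').
\end{gathered}
\end{equation}

The other results known to us concern regularity alone. For compactly supported potentials with $b>m$ derivatives in $L^2$, any local gain of less than $\min(1,b-m)$ derivatives is obtained in \cite{BM2}. Mero\~no \cite{Me1} proved the same gain, from $H_{(2,b)}$ to unweighted spaces, for the high frequency part of the double dispersion operator, whose principal value part is a multiple of $B_2$. He showed that the gain for that operator cannot exceed $\min(1,b-m+\hf)$, and in \cite{Me2} that every smaller gain holds for radial potentials. For $n=3$ see also \cite{RV,RR}.

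To describe the whole range we write $\alpha=a-a'$, $\beta=b-b'$, $\alpha_+=\max(\alpha,0)$, and consider the conditions
\begin{equation*}
\begin{array}{llll}
\text{(C0)}&\min(a',a'')>-m-\hf,\qquad\qquad&\text{(C7)}&\alpha_++2\beta\le b''-m+1,\\[2pt]
\text{(C1)}&a\le a'+a''+\min(0,m-\hf),&\text{(C8)}&\alpha\le m+1,\\[2pt]
\text{(C2)}&b\le b'+b''-m+\hf,&\text{(C9)}&\alpha+2\alpha_+\le 2a''+m,\\[2pt]
\text{(C3)}&a'+a''\ge -m-\hf,&\text{(C10)}&\alpha+\beta\le b''+1,\\[2pt]
\text{(C4)}&b'+b''\ge-2,&\text{(C11)}&a\le 2a''+2m+1,\\[2pt]
\text{(C5)}&\alpha_++\beta\le1,&\text{(C12)}&a+\alpha\le3a''+2m+\hf,\\[2pt]
\text{(C6)}&2\alpha_++\beta\le a''+\hf,&\text{(C13)}&a+\beta\le2a''+m+1.
\end{array}
\end{equation*}
The \emph{mirror image} of a condition is obtained by interchanging $(a',b')$ and $(a'',b'')$, also in $\alpha$ and $\beta$.

\begin{theorem}\label{main}
{\rm(i)} If $\sigma\in\RR^6$ is admissible, then {\rm(C0)--(C13)} and their mirror images hold.

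{\rm(ii)} Conversely, assume that they hold, and let $\mathcal E$ be the set of all $j\ge1$ such that {\rm(C$j$)} or its mirror image is an equality. If $\mathcal E$ has at most one element, or if $\mathcal E=\{1,2\}$, then $\sigma$ is admissible.
\end{theorem}

Thus the closure of the admissible set is a polyhedron. The points that the theorem leaves undecided lie on its boundary, in finitely many affine subspaces of dimension four. Under \eqref{old} all the conditions are strict, except possibly (C1) when $n=3$, so the theorem contains that of \cite{BM}.

\begin{corollary}\label{cor}
Put $s=b-(n-4)/2$. Let $a_n=\hf$ if $n=3$ and $a_n=0$ if $n\ge5$.

{\rm(i)} Let $\bar a,\bar b\ge0$. If $B_2$ is continuous from $H_{(a,b)}\times H_{(a,b)}$ to $H_{(a+\bar a,b+\bar b)}$, then
\[
\bar a\le a-a_n,\quad \bar b\le s,\quad \bar a+\bar b\le1,\quad 2\bar a+\bar b\le a+\hf,\quad \bar a+2\bar b\le s+\hf .
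\]
The converse holds when these inequalities are strict.

{\rm(ii)} $B_2$ is continuous on $H_{(a,b)}$ if and only if $a\ge a_n$ and $b\ge(n-4)/2$.

{\rm(iii)} $B_2$ is continuous from $H_{(a,b)}\times H_{(a,b)}$ to $H_{(a,b+1)}$ if and only if $a>\hf$ and $b>(n-1)/2$.
\end{corollary}

The corresponding corollary in \cite{BM} requires $\bar a\le a-\hf$, $\bar b\le s-\hf$ and $\bar a+\bar b<\hf$. Parts (ii) and (iii) show that points where $\mathcal E$ has two elements may or may not be admissible. We have not classified all such points.

The proof starts from an expression for $B_2(f,g)(x)$ as a pairing on the unit sphere $\bS=\bS^{n-1}$. The letter $c$ stands for nonzero constants. When $f,g\in\mathcal S(\RR^n)$, set
\[
F(p,\omega)=\p_p^{n-2}\int_{y\cdot\omega=p}f=\frac1{2\pi}\int_\RR\ee^{\ii rp}(\ii r)^{n-2}\hat f(r\omega)\dd r,
\]
\[
\cR_xf(\omega)=F(x\cdot\omega,\omega),\qquad \cD_xg(\xi)=\int_\RR\sgn(t)\,g(x+t\xi)\dd t .
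\]
Both $\cR_xf$ and $\cD_xg$ are odd functions, and Parseval's formula gives
\begin{equation}\label{pars}
\norm F_{L^2(\RR\times\bS)}=c\,\norm{|D|^mf}.
\end{equation}

\begin{lemma}\label{formula}
We have $B_2=cB$, where
\begin{equation}\label{B}
B(f,g)(x)=\int_\bS\cR_xf\cdot\cD_xg\dd\omega .
\end{equation}
Moreover $\cD_xg=T\cR_xg$ on $\bS$, where $Tu(\omega)=c\,\mathrm{p.v.}\int_\bS u(\theta)(\omega\cdot\theta)^{-1}\dd\theta$. The operator $T$ vanishes on even functions, and it multiplies spherical harmonics of odd degree $l$ by a number of modulus comparable to $l^{-k}$.
\end{lemma}

\begin{proof}
A linear change of variables turns \eqref{B2} into $c\iint\delta^{(n-2)}(u\cdot v)f(x+u)g(x+v)\dd u\dd v$, and polar coordinates in $v$ give \eqref{B}. There is no contribution from $v=0$. Indeed, both kernels are homogeneous of degree $1-n$ in $v$, and no nonzero distribution supported where $v=0$ has this property. Next,
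\[
\cD_xg(\xi)=c\,\mathrm{p.v.}\int\ee^{\ii x\cdot\eta}\hat g(\eta)(\xi\cdot\eta)^{-1}\dd\eta,
\]
and polar coordinates in $\eta$ give $\cD_xg=T\cR_xg$. Finally take $x=0$ and $g=P(y)\ee^{-|y|^2/2}$, with $P$ harmonic and homogeneous of odd degree $l$. Since $\hat g=(2\pi)^{n/2}(-\ii)^lg$, the eigenvalue has modulus $c\,\Gamma(\frac{l+1}2)/\Gamma(\frac{l+n-1}2)$.
\end{proof}

Relations of this kind between $\cD_x$ and $\cR_x$ are classical in cone beam tomography; see \cite{QHL}. We shall also use the following forms of \eqref{B}:
\begin{align}
B(f,g)(x)&=-2\int g(y)|x-y|^{1-n}F(x\cdot\omega,\omega)\dd y,\qquad\omega=\frac{x-y}{|x-y|},\label{Bphys}\\
B(f,g)(x)&=c\int\ee^{\ii x\cdot\xi}\,\cD_xg(\xi)\hat f(\xi)\dd\xi
=c\,\mathrm{p.v.}\iint\ee^{\ii x\cdot(\xi+\eta)}\frac{\hat f(\xi)\hat g(\eta)}{\xi\cdot\eta}\dd\eta\dd\xi.\label{Bfour}
\end{align}
Put $Q(f,g,h)=\int hB(f,g)\dd x$. By duality and density, $\sigma$ is admissible if and only if
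\begin{equation}\label{dual}
|Q(f,g,h)|\le C\norm f_{(a',b')}\norm g_{(a'',b'')}\norm h_{(-a,-b)}
\end{equation}
holds for all $f,g,h$ in $C_0^\infty$, or equivalently in $\mathcal S$.

In Section~2 we decompose $T$ according to the degree of the spherical harmonics, and estimate $B$ on functions localized in space and frequency. Section~3 contains the examples that give the necessary conditions. The local estimates are summed in Section~4.

\section{Estimates for localized functions}

We write $\lesssim$ and $\approx$ for inequalities up to constants. Throughout, $K$ is an arbitrarily large fixed number.

A \emph{block} of frequency $N$ in a set $Y$ is a function $f\in C_0^\infty$ supported in $Y$, and its \emph{size} is
\[
\Big(\sum_{|\gamma|\le J'}N^{-2|\gamma|}\norm{\p^\gamma f}^2\Big)^{1/2}.
\]
An \emph{oscillating} block is a function $(N^{-2}\Delta)^J\tilde f$, where $\tilde f$ is a block, and its size is that of $\tilde f$. To cut such a block by a partition of unity means to cut $\tilde f$. Unless stated otherwise, blocks have size $\lesssim1$. The integers $J$ and $J'-2J$ are large in terms of $K$, and we lower them by fixed amounts without comment. With this convention $N^{-1}\p_jf$ is a block of the same kind as $f$.

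\begin{lemma}\label{sup}
Let $f$ be a block of frequency $N$ in a ball with centre $y_0$ and radius $R\ge1/N$. Then
$\norm{\cR_xf}_{L^2(\bS)}^2\lesssim N^{2m+1}\min(1,R/|x-y_0|)$.
\end{lemma}

\begin{proof}
We may take $y_0=0$. By \eqref{pars},
\begin{equation}\label{supF}
\int_\bS\sup_p|F(p,\omega)|^2\dd\omega\le2\norm F\,\norm{\p_pF}\lesssim N^{2m+1}.
\end{equation}
Let $|x|\ge2R$. Since $F=0$ for $|p|>R$, the coarea formula and the trace inequality on $\bS$ give
\[
\norm{\cR_xf}^2\lesssim\frac1{|x|}\int_{|p|\le R}\int_{\{\omega;\,x\cdot\omega=p\}}|F(p,\omega)|^2
\lesssim\frac1{|x|}\norm F\,(\norm F+\norm{\nabla_\omega F}).
\]
The map $f\mapsto F$ commutes with rotations, so $\norm{\nabla_\omega F}\lesssim RN^{m+1}$.
\end{proof}

Let $\Delta_\bS$ be the Laplacian on $\bS$. Given $N$, $Y$ and a set $X$, we call $U(x,\omega)$ a \emph{superposition} if $U=\sum_lc_l(x)\cR_xf_l(\omega)$ for $x\in X$, where the $f_l$ are blocks of frequency $N$ in $Y$ and $\sum_l\sup_X|c_l|\lesssim1$.

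\begin{lemma}\label{ang}
Let $f$ be a block of frequency $N$ in $Y$. Assume $|x-y|\le d$ on $X\times Y$, where $Nd\ge1$, and fix an integer $j\ge0$.

{\rm(a)} $(Nd)^{-2j}\Delta_\bS^j\cR_xf$ is a superposition.

{\rm(b)} If $f$ oscillates and $|x-y|\approx d$ on $X\times Y$, then $\cR_xf=(Nd)^{-2j}q_j(\Delta_\bS)U$, where $U$ is a superposition and $q_j$ is a fixed polynomial of degree $j$.
\end{lemma}

\begin{proof}
(a) An infinitesimal rotation of $\cR_xf$ is $\cR_x$ applied to the same infinitesimal rotation of $f$ about $x$. Fix $x_0\in X$ and write the coefficients of this vector field as $(y-x_0)-(x-x_0)$. Since $Nd\ge1$, multiplication by the components of $(y-x_0)/d$ preserves blocks.

(b) The kernel of $\cR_x$ is $-\delta^{(n-2)}(u\cdot\omega)$ with $u=y-x$. It is homogeneous in $u$, and the spherical Laplacians in $u/|u|$ and in $\omega$ act on it in the same way. Writing $\Delta_u$ in polar coordinates we get $\cR_x\Delta^jv=q_j(\Delta_\bS)\cR_x(|\cdot-x|^{-2j}v)$ for $x\notin\supp v$. In the region $|u|\approx d$ the function $(d/|u|)^{2j}$ equals a Fourier series $\sum_{l\in\ZZ^n}a_l\ee^{\ii l\cdot u/d}$ with rapidly decreasing coefficients. Multiplication by $\ee^{\ii l\cdot y/d}$ increases sizes by at most a fixed power of $\hake l$.
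\end{proof}

Choose an even $\chi\in\mathcal S(\RR)$ with $\supp\hat\chi\subset[-\frac1{16},\frac1{16}]$, such that $\chi-1$ vanishes to a high order at $0$. Put $P_1=\chi(\sqrt{-\Delta_\bS})$. For $\lambda=2,4,8,\dots$ put $P_\lambda=\psi(\sqrt{-\Delta_\bS}/\lambda)$, where $\psi(t)=\chi(t)-\chi(2t)$. Then $B=\sum_\lambda B_\lambda$, where
\[
B_\lambda(f,g)(x)=\int_\bS\cR_xf\cdot P_\lambda T\cR_xg\dd\omega
\]
is symmetric in $f$ and $g$. By finite propagation speed, $P_\lambda$ enlarges supports by at most $1/(8\lambda)$. The next lemma remains true if $\chi$ and $\psi$ range over a bounded set of even Schwartz functions with spectrum in $[-\frac18,\frac18]$, as long as $\psi(t)=O(|t|^n)$. Its use of transversality is akin to the nonlinear Loomis--Whitney inequality of \cite{BCW,BHT}.

\begin{lemma}\label{cyl}
Let $f_1,f_2$ be blocks of frequencies $N_1,N_2$, with $\norm{\cR_xf_2}^2\lesssim N_2^{2m}\nu$ on $X$. Assume that for each $\omega$ the set $X_\omega=\{x\in X;\ P_\lambda\cD_xf_2(\omega)\ne0\}$ lies in a cylinder of radius $r$ parallel to $\omega$. Then
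\[
\norm{B_\lambda(f_1,f_2)}_{L^2(X)}\lesssim(N_1N_2)^m(r/\lambda)^k\min(r\nu,\,1+r\nu/\lambda)^{1/2}.
\]
\end{lemma}

\begin{proof}
Divide $\bS$ into finitely many sets of diameter at most $1/8$, and let $\Gamma,\Gamma'$ be two of them. The norm of $1_\Gamma P_\lambda T1_{\Gamma'}$ on $L^2(\bS)$ is $O(\lambda^{-k})$ by Lemma~\ref{formula}. If $|\omega\cdot\theta|\ge\hf$ on $\Gamma\times\Gamma'$ it is $O(\lambda^{-n})$, since $P_\lambda$ then acts only on a smooth part of the kernel of $T$. The contribution of $\Gamma,\Gamma'$ is at most this norm times $I^{1/2}$, where
\[
I=\int_\Gamma\int_{\Gamma'}\int_{X_\omega}|F_1(x\cdot\omega,\omega)|^2|F_2(x\cdot\theta,\theta)|^2\dd x\dd\theta\dd\omega .
\]
Integrating first in $\theta$ and using \eqref{pars}, we always have $I\lesssim(N_1N_2)^{2m}r^{2k+1}\nu$. If $|\omega\cdot\theta|\ge\hf$ fails somewhere on $\Gamma\times\Gamma'$, then $|\omega\cdot\theta|\le\frac34$ on the whole of it. In that case we use $x\cdot\omega$, $x\cdot\theta$ and the projection of $x$ on $\{\omega,\theta\}^\perp$ as coordinates. The projection stays in a ball of radius $r$, so $I\lesssim(N_1N_2)^{2m}r^{2k}$.
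\end{proof}

\begin{proposition}\label{local}
For $i=1,2$ let $f_i$ be a block of frequency $N_i$ in $Y_i$, where $\diam Y_i\lesssim R_i$ and $N_iR_i\ge1$. Let $\diam X\lesssim R_3$, and let $d_i\le|x-y|\le d_i'$ on $X\times Y_i$, where $N_id_i'\ge1$. Put
\[
\ep_i=\min\Big(1,\frac{N_id_i'}\lambda,\frac\lambda{N_id_i}\Big),\quad
r_i=\min\Big(R_i,R_3,\frac\lambda{N_1},\frac\lambda{N_2}\Big),\quad
\nu_i=N_i\min\Big(1,\frac{R_i}{d_i}\Big).
\]
Assume for each $i$ that $f_i$ oscillates or that $N_id_i'\lesssim1$. Then, for $i=1,2$,
\begin{equation}\label{loc1}
\norm{B_\lambda(f_1,f_2)}_{L^2(X)}\lesssim(\ep_1\ep_2)^KW_i(\lambda),\qquad W_i(\lambda)=(N_1N_2)^m(r_i/\lambda)^k\min(1,r_i\nu_i)^{1/2}.
\end{equation}
If $N_1\ge N_2$ and the last assumption is made for $f_1$ only, then
\begin{equation}\label{loc2}
\norm{B_\lambda(f_1,f_2)}_{L^2(X)}\lesssim\big(\ep_1\min(1,N_2d_2'/\lambda)\big)^KN_1^{-1}N_2^m(\lambda\nu_2)^{1/2}.
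\end{equation}
\end{proposition}

\begin{proof}
By symmetry it suffices to prove \eqref{loc1} with $W_2$. Put $\ell_i=\lambda/N_i$. Cut $f_i$ by a smooth partition of unity at scale $\ell_i$; the sizes of the pieces are square summable. Cut $X$ by a grid of side $\min(\ell_1,\ell_2)$. Fix pieces $u_1,u_2,X'$. Let $\kappa_i=1+\dist(X',Y_i')/\ell_i$, where $Y_i'$ is the part of $Y_i$ that carries $u_i$. Note that $\kappa_i\gtrsim N_id_i/\lambda$.

If $\kappa_i\ge2$ and $f_i$ oscillates, we apply Lemma~\ref{ang}(b) with $d\approx\kappa_i\ell_i$ and absorb $\lambda^{-2j}q_j(\Delta_\bS)$ in $P_\lambda$. This gains a factor $\kappa_i^{-2j}$. In the other cases $\kappa_i\lesssim1$. If $N_id_i'<\lambda$, then $\kappa_i<2$ and $\lambda>1$. We then divide $\psi(t)$ by $t^{2j}$ and apply Lemma~\ref{ang}(a), which gains $(N_id_i'/\lambda)^{2j}$.

To the resulting blocks in $Y_1',Y_2'$ we apply Lemma~\ref{cyl}, with $\nu=\nu_2$ by Lemma~\ref{sup}. We may take $r=\diam X'$. We may also take $r\approx R_2+\kappa_2\ell_2/\lambda\lesssim\kappa_2R_2$, because $x\in X'_\omega$ only if some line through $x$, with direction within $1/\lambda$ of $\omega$, meets $Y_2'$. Hence we can arrange $r\lesssim\kappa_2r_2$. Since $r_2\nu_2\le\lambda$, the norm of $B_\lambda(u_1,u_2)$ in $L^2(X')$ is at most
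\[
CW_2(\lambda)\prod_{i=1,2}\kappa_i^{m+1-2j}\min(1,N_id_i'/\lambda)^{2j}
\]
times the sizes of $u_1$ and $u_2$. Take $j$ large. The pieces at the larger scale are summed using only that their sizes are bounded. Schur's test then handles the sum over the other pieces and the $\ell^2$ sum over $X'$. This gives \eqref{loc1}. For \eqref{loc2} we argue in the same way, but leave $f_2$ uncut and take $r\approx\ell_1$.
\end{proof}

The bound $W_2(\lambda)$ can be constant over a long range of $\lambda$. The next result sums over such a range, by an argument in the spirit of the Christ--Kiselev lemma \cite{CK}. From now on in this section, radii and frequencies are powers of $2$.

\begin{proposition}\label{global}
If $f_1,f_2$ are oscillating blocks of frequencies $N_1\ge N_2$, then
\[
\norm{B(f_1,f_2)}\lesssim N_1^{-1/2}N_2^m\log^3(2N_1/N_2).
\]
\end{proposition}

\begin{proof}
By scaling we may assume $N_2=1$ and $N_1=N$. The terms with $\lambda\le N$ are $O(N^{-1}\lambda^{1/2})$ by \eqref{loc1}, so their sum is $O(N^{-1/2})$. Let $\lambda>N$ and $\ell=\lambda/N$.

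Take $h\in C_0^\infty$ with $\norm h=1$, and cut $f_1,f_2,h$ at unit scale into pieces indexed by $\ZZ^n$. Let $\mu$ be the measure on $\ZZ^n$ whose mass at a point is the sum of the squared sizes of the three pieces there, the $L^2$ norm being used for $h$. Its total mass is bounded. For $A_1,A_2,A_3\subset\ZZ^n$ let $Q_\lambda(A_1,A_2,A_3)$ be $\int hB_\lambda(f_1,f_2)$ with only the pieces in these sets kept.

Let $q$ be a dyadic cube of side $\lambda$, and $2^iq$ its concentric dilates. For $i\ge1$ the set $(2^iq)^2\setminus(2^{i-1}q)^2$ is a disjoint union of two products $A_1\times A_2$, each with one factor outside $2^{i-1}q$. For $i=0$ take $A_1=A_2=q$. We have to sum $Q_\lambda(A_1,A_2,q)$ over $q$, $\lambda$ and $i$. The cube $2^iq$ lies in a cube $P$ of side $s=2^{i+3}\lambda$ from one of the usual $3^n$ shifted dyadic grids. Each $P$ arises from $O(2^{in})$ cubes $q$, and we treat one grid at a time.

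Define $P=P^s\supset P^{s/2}\supset\dots\supset P^1$ by letting $P^{r/2}$ be a child of $P^r$ of largest mass. Put $E_r=P^r\setminus P^{r/2}$ for $r\ge2$, $E_1=P^1$, and $w_r=\min(1,r/\ell)^{k/2}$. Split $A_1$ and $q$ according to the sets $E_r$, and apply \eqref{loc1} with $W_1$. This gives
\begin{align*}
|Q_\lambda(A_1,A_2,q)|&\lesssim2^{-iK}N^{-1/2}\mu(P)^{1/2}\Big(\sum_rw_r\mu(E_r)^{1/2}\Big)^2\\
&\lesssim2^{-iK}N^{-1/2}(i+\log2N)\sum_rw_r\,\mu(P)^{1/2}\mu(E_r).
\end{align*}
The terms with $r=1$ are summable over $P$ and $\lambda$, since $w_1=\ell^{-k/2}$.

For $r\ge2$ let $\mu^*$ be the largest mass of a subcube $P'\subset P$ of side $r/2$. It is attained by $P^{r/2}$ or by a cube outside $P^r$, so $\mu(E_r)\le\mu(P)-\mu^*$. Therefore
\[
\hf\mu(P)^{1/2}\mu(E_r)\le\mu(P)\big(\mu(P)^{1/2}-(\mu^*)^{1/2}\big)\le\mu(P)^{3/2}-\sum_{P'}\mu(P')^{3/2}.
\]
Let $\Theta(t)$ be the sum of $\mu^{3/2}$ over all cubes of side $t$ in the grid. It is increasing and bounded. Summing the right-hand side over $P$ gives at most $\Theta(s)-\Theta(r/2)$. Write $r=2^j\ell$. For fixed $i$ and $j$ the ratio $s/r$ does not depend on $\lambda$, so the sum over $\lambda$ telescopes and is $O(i+|j|+\log2N)$. The sum over $j$ with the weights $w_r$ is then $O((i+\log2N)^2)$, and the sum over $i$ converges.
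\end{proof}

For $R\ge1$ put $\Omega_R=\{R/4\le\hake x\le4R\}$. We write $R\ll R'$ if $64R\le R'$; then $|x-y|\approx R'$ on $\Omega_R\times\Omega_{R'}$. We write $R\simeq R'$ if neither $R\ll R'$ nor $R'\ll R$.

In the rest of this section $f_i$ is a block of frequency $N_i\ge1/R_i$ in $\Omega_{R_i}$, and
\[
X=\Omega_{R_3},\qquad\lambda_i=N_i\max(R_i,R_3).
\]
If $x\in\supp B(f_1,f_2)$, then $(x-y_1)\cdot(x-y_2)=0$ for some $y_i\in\supp f_i$, so $|x|\le|y_1|+|y_2|$. We may therefore exclude the case where both $R_1\ll R_3$ and $R_2\ll R_3$.

Part (b) of the next lemma follows the method of \cite{BM}.

\begin{lemma}\label{elem}
{\rm(a)} If $R_2\ll R_3$, then $\norm{B(f_1,f_2)}_{L^2(X)}\lesssim R_2^{n/2}R_3^{-m-1}N_1^m\min(1,N_1R_3)^{1/2}$.

{\rm(b)} If $R_1\ll R_2$ and $N_1\ge N_2$, then $\norm{B(f_1,f_2)}_{L^2(X)}\lesssim R_1^{m+1}R_2^{-k}N_1^m$.

{\rm(c)} If $f_i$ oscillates and $R_i\not\simeq R_3$, these bounds may be multiplied by $\min(1,\lambda_{3-i}/\lambda_i)^K$.
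\end{lemma}

\begin{proof}
(a) Apply Minkowski's inequality to \eqref{Bphys}, noting that $\norm{f_2}_{L^1}\lesssim R_2^{n/2}$. For fixed $y$ write $x=y+t\omega$. By \eqref{pars} and \eqref{supF},
\[
\int_\bS\int_{t\approx R_3}t^{1-n}|F_1(y\cdot\omega+t,\omega)|^2\dd t\dd\omega\lesssim R_3^{1-n}N_1^{2m}\min(1,N_1R_3).
\]

(b) Lemma~1.3 of \cite{BM} states that $B(f_1,f_2)=c\int_0^\infty\cos(t|D|)A(\cdot,t)\dd t$. Here $A(z,t)=\int k_0(y,t)f_1(z-y)f_2(z+y)\dd y$, and $k_0$ is the convolution kernel of $\sin(t|D|)/|D|$. By Kirchhoff's formula,
\[
A(z,t)=\sum_{j=0}^mc_jt^{j+1}\p_t^j\int_\bS f_1(z-t\omega)f_2(z+t\omega)\dd\omega .
\]
The integrand vanishes unless $t\approx R_2$ and $\omega$ lies in a set of measure $O((R_1/R_2)^{n-1})$. Cauchy's inequality in $\omega$ gives $\norm A_{L^2}\lesssim N_1^m(R_1/R_2)^{m+1}$. Cauchy's inequality in $t$ then gives (b).

(c) Apply Lemma~\ref{ang}(b) to $f_i$, move $q_j(\Delta_\bS)$ to the other factor in \eqref{B}, and apply Lemma~\ref{ang}(a) there. On $X$ we get $B(f_1,f_2)=\sum_lc_l(x)B(f_{1,l},f_{2,l})$. The new blocks have the same frequencies and lie in the same sets, and $\sum_l\sup|c_l|\lesssim(\lambda_{3-i}/\lambda_i)^{2j}$.
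\end{proof}

We now combine these estimates. Put
\[
p=(\rho_1,\rho_2,\rho_3;\tau_1,\tau_2)=\log_2(R_1,R_2,R_3;N_1,N_2).
\]
In the cone where all $R_j\ge1$ and $N_iR_i\ge1$ we single out five regions. In the first four we require $N_1\ge N_2$:
\[
\begin{array}{rlrl}
\mathrm{I}:&R_2\le R_1=R_3;&\mathrm{II}:&R_1\le R_3,\ N_1R_3=N_2R_2;\\
\mathrm{III}:&R_3\le R_1,\ N_1R_1=N_2R_2;\qquad&\mathrm{IV}:&R_1=R_3\le R_2,\ N_2R_2\le N_1R_1;\\
\mathrm{V}:&\multicolumn{3}{l}{N_2R_2=1,\ R_2\le R_3\le R_1\le R_3\max(1,N_2/N_1).}
\end{array}
\]
With $\ell=\lambda_2/N_1$, $r=\min(R_1,R_2,R_3,\ell)$ and $\nu_i=N_i\min(1,R_i/R_3)$, define
\begin{align*}
W&=N_1^{-1/2}N_2^m(r/\ell)^k\min(1,r\nu_1,r\nu_2)^{1/2},\\
W'&=R_2^{n/2}R_3^{-m-1}N_1^m\min(1,N_1R_3)^{1/2}\min\big(1,R_3/(N_1R_2^2)\big)^{m+1}.
\end{align*}
Let $d(p)=\min(\tau_1-\tau_2,(\rho_3+2\tau_2-\tau_1)_+)$. Put $\Lambda=(1+d(p))^3$ if $R_1\simeq R_3\simeq R_2$, and $\Lambda=1$ otherwise. We shall use Hoffman's lemma \cite{H}: the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities.

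\begin{proposition}\label{block}
Assume that $f_i$ oscillates whenever $N_iR_i>1$.

{\rm(i)} If $N_1\ge N_2$, and if $N_iR_i>1$ whenever $R_i\ll R_3$, then
\[
\norm{B(f_1,f_2)}_{L^2(X)}\lesssim\Lambda W\,2^{-K\dist(p,\,\mathrm{I}\cup\mathrm{II}\cup\mathrm{III}\cup\mathrm{IV})}.
\]

{\rm(ii)} If $N_2R_2=1$ and $R_2\ll R_3$, then $\norm{B(f_1,f_2)}_{L^2(X)}\lesssim W'\,2^{-K\dist(p,\mathrm V)}$.
\end{proposition}

\begin{proof}
In Proposition~\ref{local} we take $d_i'\approx\max(R_i,R_3)$. We take $d_i=0$ if $R_i\simeq R_3$, and $d_i\approx d_i'$ otherwise. The two definitions of $\nu_i$ then agree up to constants.

(i) Suppose first that $R_1\simeq R_3\simeq R_2$. For $\lambda\le\lambda_2$ we have
\[
W_2(\lambda)\approx N_1^{-1/2}N_2^m\min(1,\lambda N_2/N_1)^{1/2},
\]
and $\ep_2\lesssim\lambda_2/\lambda$ for larger $\lambda$. Hence \eqref{loc1} sums to $O(W\log(2+\ell N_2))$. If $\ell N_2$ is large, then both blocks oscillate and $W\approx N_1^{-1/2}N_2^m$, so Proposition~\ref{global} applies too. The smaller of the two bounds is $O(\Lambda W)$, and $p$ is at bounded distance from I.

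In the other cases put $\delta=\min(1,\lambda_1/\lambda_2)$ if $R_1\simeq R_3$, and $\delta=\min(\lambda_1/\lambda_2,\lambda_2/\lambda_1)$ otherwise. Then $p$ is within $O(\log(2/\delta))$ of one of the regions:
\begin{itemize}
\item of I or IV if $R_1\simeq R_3$;
\item of II if $R_1\ll R_3$, for then $R_2\gtrsim R_3$;
\item of III if $R_3\ll R_1$ and $R_3\le R_2$;
\item of I if $R_2<R_3\ll R_1$, for then $R_1/R_3\le1/\delta$.
\end{itemize}
It is thus enough to prove the bound $\delta^KW$ for every $K$.

We have $\ep_1\ep_2\lesssim\delta$; here one uses that $\lambda_2\lesssim\lambda_1$ when $R_2\simeq R_3$. Also $\ep_i\lesssim\min(\lambda/\lambda_i,\lambda_i/\lambda)$ for at least one $i$. Hence $(\ep_1\ep_2)^3\lesssim\delta\min(\lambda/\lambda_2,\lambda_2/\lambda)$, and \eqref{loc1} gives
\[
\norm{B(f_1,f_2)}_{L^2(X)}\lesssim\delta^KW_i(\lambda_2),\qquad i=1,2.
\]
Unless both $R_1\ll R_2$ and $R_1\ll R_3$, we have $r_2\approx r$ at $\lambda=\lambda_2$ and $\nu_2\lesssim\nu_1$, so that $W_2(\lambda_2)\approx W$. If both hold, then $r_1=r\ge\delta R_1$ and $\nu_2\approx N_2$, and
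\[
W\approx\min\big(W_1(\lambda_2),\,r^{m+1}R_2^{-k}N_1^m\big).
\]
The second bound is supplied by Lemma~\ref{elem}(b),(c). To apply (c) with $i=2$, note that if $\lambda_2/\lambda_1$ is large, then $R_3\ll R_2$ and $f_2$ oscillates.

(ii) Put $\delta=1$ if $R_1\simeq R_3$, and $\delta=\min(1,\lambda_2/\lambda_1)$ if $R_3\ll R_1$. Then $\dist(p,\mathrm V)\lesssim\log(2/\delta)$, and $f_1$ oscillates if $\delta<1$. When $N_1R_2^2\le R_3$, Lemma~\ref{elem}(a),(c) gives the bound $\delta^KW'$. Otherwise $N_1>N_2$, and we sum \eqref{loc2} with $\lambda_2=R_3/R_2$ and $\nu_2\approx1/R_3$. The result is $O(\delta^KN_1^{-1}R_2^{-k})=O(\delta^KW')$.
\end{proof}

\section{Necessary conditions}

Let $\chi_R(x)=\chi_0(\hake x/R)$, $R=1,2,4,\dots$, be a smooth partition of unity with $\supp\chi_0\subset[\hf,2]$. We recall the standard equivalence
\begin{equation}\label{equiv}
\norm u_{(a,b)}^2\approx\sum_RR^{2a}\norm{\hake D^b(\chi_Ru)}^2 .
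\end{equation}
Write $u^\rho(x)=\rho^{-n/2}u(x/\rho)$. Then
\begin{equation}\label{scale}
Q(f^\rho,g^\rho,h^\rho)=\rho^{1/2-m}Q(f,g,h).
\end{equation}
In this section $\sigma$ is assumed to be admissible. Since $B$ is symmetric, every condition we derive holds together with its mirror image.

\begin{lemma}\label{phase}
Let $u=\ee^{\ii\Lambda\psi}v$, where $\Lambda\ge1$, $v\in C_0^\infty$ and $\psi$ is real. Assume that on $\supp v$ we have $|\nabla\psi|\gtrsim1$, and that $v$, $\nabla\psi$ and each of their derivatives are uniformly bounded. Then
\[
\norm{\hake D^tu^\rho}\lesssim\hake{\Lambda/\rho}^t|\supp v|^{1/2},\qquad t\in\RR,\ \rho\ge1 .
\]
\end{lemma}

\begin{proof}
Let first $\rho=1$. For integers $t\ge0$ we differentiate. For negative integers we iterate the identity $\Lambda u=\operatorname{div}(\ee^{\ii\Lambda\psi}w)-\ee^{\ii\Lambda\psi}\operatorname{div}w$, where $w=-\ii v\nabla\psi/|\nabla\psi|^2$. H\"older's inequality gives the other $t$. The general case follows, since up to constants $\hake{\xi/\rho}/\hake{\Lambda/\rho}$ lies between $1$ and $\hake\xi/\Lambda$.
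\end{proof}

\begin{proposition}\label{nec1}
Let $1\le M\le L$, $M/L\le N\le LM$ and $1\le\rho\le L^2$. Put $R=L\max(1,M/N)$. Then
\begin{equation}\label{test}
\rho^{1/2-m}L^{-m-1}N^m\lesssim(\rho R)^{a'}\hake{N/\rho}^{b'}\,\rho^{a''}\hake{M/\rho}^{b''}\,(\rho L)^{-a}\hake{(N+M)/\rho}^{-b}.
\end{equation}
\end{proposition}

\begin{proof}
Put $w=\max(1,1/N)$, so that $w\le L/M$. Choose $\phi$ and $\chi$ with $\hat\phi\in C_0^\infty(-\hf,\hf)$, $\chi\in C_0^\infty(\{|z|<\hf\})$ and $\phi(0)=\chi(0)=1$. Define $f$ by
\[
\hat f(r\omega)=(\ii r)^{2-n}w\hat\phi(w(r-N))\,\chi(M(\omega-e_1))\,\ee^{-\ii L(r-N)+\ii LM\omega_2},\qquad r>0 .
\]
For $\omega_1>0$ we then have
\[
F(p,\omega)=\ee^{\ii Np+\ii LM\omega_2}\phi((p-L)/w)\chi(M(\omega-e_1)).
\]
Let $\ep>0$ be a small constant, let $|y|<\ep$, and let $x$ belong to
\[
X=\big\{x;\ \big||x|-L\big|<\ep w,\ \big|x/|x|-e_1\big|<\ep/M\big\}.
\]
This set has measure $\approx w(L/M)^{n-1}$, and it lies within $O(\ep L/M)$ of $x_0=Le_1$. With $\omega=(x-y)/|x-y|$ we get
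\[
F(x\cdot\omega,\omega)=\ee^{\ii\Psi(x,y)}(1+O(\ep)),\qquad\Psi(x,y)=Nx\cdot\omega+LM\omega_2 .
\]
The function $x\cdot\omega$ is homogeneous of degree one in $(x,y)$, and its gradient in $y$ vanishes at $y=0$. Hence $|\nabla_x\nabla_y\Psi|\lesssim(N+LM)L^{-2}\lesssim M/L$, and
\[
\Psi(x,y)=\Psi(x,0)+\Psi(x_0,y)-\Psi(x_0,0)+O(\ep).
\]
Take $g=\ee^{-\ii\Psi(x_0,y)}g_0(y)$ and $h=\ee^{-\ii\Psi(x,0)}h_0(x)$. Here $g_0\ge0$ is a fixed bump function in $\ep/2<|y|<\ep$, and $h_0\ge0$ is a bump function in $X$ with bounded derivatives and $\int h_0\approx|X|$. By \eqref{Bphys}, $|Q(f,g,h)|\gtrsim L^{1-n}|X|$. Since $\norm f\approx N^{-m}w^{1/2}M^{-m-1}$, this means
\[
|Q(f,g,h)|\gtrsim L^{-m-1}N^m\norm f\,\norm g\,\norm h .
\]

It remains to estimate the weighted norms of $f^\rho,g^\rho,h^\rho$. We have $\nabla_y\Psi(x_0,y)=-Me_2+O(\ep M)$ and $|\nabla_x\Psi(x,0)|\approx N+M$. Thus Lemma~\ref{phase} applies to $g$ with $\Lambda=M$, and to $h$ with $\Lambda=N+M$. Together with \eqref{equiv} this gives the factors belonging to $g$ and $h$ in \eqref{test}.

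Put $\nu=L/R$. The lemma also applies, with $\Lambda=L$, to a constant multiple of the function $\zeta\mapsto\hake{\nu\zeta/\rho}^{b'}\hat f(\nu\zeta)$. It gives
\[
\norm{\hake{\nu x}^t\hake{D/\rho}^{b'}f}\lesssim L^t\hake{N/\rho}^{b'}\norm f,\qquad t\in\RR .
\]
Since $\rho R\le L^4$, both $\hake{\rho x}/(\rho R)$ and its inverse are bounded by a fixed power of $\hake{\nu x}/L+L/\hake{\nu x}$. Hence $\norm{f^\rho}_{(a',b')}\lesssim(\rho R)^{a'}\hake{N/\rho}^{b'}\norm f$. Now apply \eqref{dual} and \eqref{scale}.
\end{proof}

Letting $L\to\infty$ in \eqref{test}, with the following choices of $(N,M,\rho)$, we obtain
\begin{equation}\label{list}
\begin{array}{ll@{\qquad}ll}
(L,1,1):&\alpha+\beta\le1,&(L,L,1):&\text{(C10)},\\
(L^2,L,L):&2\alpha+\beta\le a''+\hf,&(1/L,1,1):&\text{mirror image of (C11)},\\
(L^2,L,1):&\alpha+2\beta\le b''-m+1,&(1,L,L):&\text{mirror image of (C12)},\\
(L^2,L,L^2):&3\alpha\le2a''+m,&(1,L,1):&\text{mirror image of (C13)},\\
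(1,1,1):&\text{(C8)}.
\end{array}
\end{equation}

\begin{proposition}\label{nec2}
We have $\beta\le1$, $\beta\le a''+\hf$, $2\beta\le b''-m+1$ and $\alpha\le2a''+m$. If $\beta=1$, then $a''>\hf$ and $b''>m+1$.
\end{proposition}

\begin{proof}
Let $f=\ee^{\ii Nx_1}f_0$ and $h=\ee^{-\ii Nx_1}h_0$, with $f_0,h_0\in C_0^\infty$ and $N\to\infty$. By \eqref{Bfour},
\[
Q(f,g,h)=c\iint\ee^{\ii x\cdot\xi}\hat f_0(\xi)h_0(x)\,\cD_xg(Ne_1+\xi)\dd\xi\dd x .
\]
For fixed $g\in C_0^\infty$ we get $NQ(f,g,h)\to c\int f_0h_0\,\cD_xg(e_1)\dd x$. Also $N^{-b'}\norm f_{(a',b')}\to\norm{f_0}_{(a',0)}$, and similarly for $h$. Hence $\beta\le1$. If $\beta=1$, we let $f_0$ and $h_0$ concentrate at $0$ and find $|\cD_0g(e_1)|\lesssim\norm g_{(a'',b'')}$. With $y=(y_1,y')$, this says that $\sgn(y_1)\delta(y')\in H_{(-a'',-b'')}$, which forces $a''>\hf$ and $b''>m+1$.

Next take $g(y)=g_0(y_1/N,y')$, with $g_0\in C_0^\infty$ supported in the slab $1<y_1<2$. Choose $f_0,h_0$ supported away from $0$, with $\int f_0h_0\ne0$. The region $|\xi|>N/2$ is negligible, so
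\[
Q(f,g,h)\to c\iiint\ee^{\ii x\cdot\xi}\hat f_0(\xi)h_0(x)\,g_0(t,x'+t\xi')\dd t\dd\xi\dd x .
\]
As a functional of $g_0$, the limit is a finite measure on the slab with nonzero total mass. Such a measure is not a polynomial in $y_2$. We can therefore choose $g_0=\p_2^jg_1$, with $g_1\in C_0^\infty$ and $j\ge|b''|$, so that the limit is not zero. Now apply \eqref{dual} to $f^\rho,N^{-1/2}g^\rho,h^\rho$ with $\rho=1$, $\rho=1/N$ and $\rho=N$. We obtain, respectively,
\[
N^{-1/2}\lesssim N^{a''-\beta},\qquad N^{m-1}\lesssim N^{b''-2\beta},\qquad N^{-m}\lesssim N^{2a''-\alpha}.
\]
The form of $g_0$ is needed for the second of these when $b''<0$.
\end{proof}

\begin{proposition}\label{nec3}
The conditions {\rm(C0)--(C4)} hold.
\end{proposition}

\begin{proof}
Take $f,g,h\in C_0^\infty$ with $Q(f,g,h)\ne0$. Translating them to infinity gives $a\le a'+a''$. If we translate their supports away from $0$ and let $\rho\to\infty$ in \eqref{scale}, we get $a\le a'+a''+m-\hf$. This proves (C1). Taking instead $\hat f,\hat g,\hat h\in C_0^\infty(\RR^n\setminus0)$ and $\rho\to0$, we get (C2). If $\hat f,\hat g,\hat h$ are nonnegative unit bumps at $Ne_1$, $-Ne_1$ and $0$, then $|Q|\approx N^{-2}$ by \eqref{Bfour}, which gives (C4).

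For (C3) let $f=g=\chi(|x|/L)Y(x/|x|)$. Here $0\le\chi\in C_0^\infty(1,2)$ is nonzero, and $Y$ is a real normalized spherical harmonic of odd degree $L$. Then $\cD_0g=cLY$, so $|B(f,g)(0)|\approx L^{2+k}$ by Lemma~\ref{formula}. On the other hand $\norm{\Delta^jf}\lesssim L^{n/2}$ for all $j$, whence $\norm{\p^\gamma f}_{(s,t)}\lesssim L^{s+n/2}$ for all $s,t,\gamma$. Leibniz' rule for $B$ and Sobolev's inequality give $L^{2+k}\lesssim L^{a'+a''+n}$, which is (C3).

Finally, \eqref{Bfour} shows that
\[
L^{-1}Q(f,g_0(\cdot/L),h)\to c\int\hat f(\xi)\hat h(-\xi)\cD_0g_0(\xi)\dd\xi,\qquad L\to\infty.
\]
Fix $f,h\in\mathcal S$ and $g_0\in C_0^\infty(\RR^n\setminus0)$ such that the limit is not zero. For $g=\sum_{j=1}^l2^{-j}g_0(2^{-j}\cdot)$ and large $l$ we have $|Q(f,g,h)|\gtrsim l$. If $a''\le-k$, then $\norm g_{(a'',b'')}\lesssim l^{1/2}$, a contradiction. This proves (C0).
\end{proof}

\section{Proof of the main result}

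Assume that $\sigma$ satisfies the hypotheses of Theorem~\ref{main}(ii). When the bounds of Proposition~\ref{block} are combined with the weights, the exponent that appears is
\[
\Phi(p)=\log_2W+a\rho_3-a'\rho_1-a''\rho_2+b\tau^*-b'(\tau_1)_+-b''(\tau_2)_+,\qquad\tau^*=\max(0,\tau_1,\tau_2).
\]
For region V, and in case (ii) of that proposition, $W$ is to be replaced by $W'$. The function $\Phi$ is positively homogeneous and Lipschitz. Put
\[
\pi_1p=(\rho_1,\tau_1),\qquad\pi_2p=(\rho_2,\tau_2),\qquad\pi_3p=(\rho_3,\tau^*),
\]
and let $p^*$ be $p$ with the indices $1$ and $2$ interchanged.

The vector $e=(1,1,1;-1,-1)$ generates the dilations. Adding it to $p$ multiplies $W$ and $W'$ by $2^{1/2-m}$, and $\Phi(e)=\alpha-a''-m+\hf$. Direct substitution gives the following values, where $W'$ is used for $p_{14}$.

{\small
\[
\begin{array}{l|l|l|l}
p&\Phi(p)&\Phi(p+e)&\Phi(p+2e)\\\hline
p_1=(0,0,0;1,1)&\beta-b''+m-\hf&\alpha-a''&\\
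p_2=(0,0,0;1,0)&\beta-1&\alpha-a''-k&\\
p_3=(0,0,0;2,1)&2\beta-b''+m-1&\alpha+\beta-a''-\hf&2\alpha-2a''-m\\
p_4=(1,0,1;0,0)&\alpha-m-1&&\\
p_5=(1,0,1;1,0)&\alpha+\beta-1&2\alpha-a''-k&\\
p_6=(1,0,1;1,1)&\alpha+\beta-b''-1&2\alpha-a''-k&\\
p_7=(1,0,1;2,1)&\alpha+2\beta-b''+m-1&2\alpha+\beta-a''-\hf&3\alpha-2a''-m\\
p_8=(0,1,0;0,-1)&-a''-k&&\\
p_9=(0,1,0;1,0)&\beta-a''-\hf&\alpha-2a''-m&\\
p_{10}=(0,2,1;0,-1)&a-2a''-2m-1&&\\
p_{11}=(0,2,1;1,0)&a+\beta-2a''-m-1&a+\alpha-3a''-2m-\hf&\\
p_{12}=(1,1,0;0,0)&-a'-a''-k&&\\
p_{13}=(1,1,0;-1,-1)&-a'-a''-k-m&&\\
p_{14}=(1,0,1;-1,0)&\alpha-2m-1&&
\end{array}
\]}

\begin{lemma}\label{fan}
The regions {\rm I--V} are finite unions of polyhedral cones on which $\Phi$ and the $\pi_j$ are linear. Each of these cones has a face $Z$ such that $\Phi\le-\ep\dist(\cdot,Z)$ on the cone, for some $\ep>0$, and such that:

{\rm(a)} $d(p)=0$ if $p\in Z$ and $\rho_1=\rho_2=\rho_3$;

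{\rm(b)} two of the maps $\pi_j$ are injective on $Z$, unless $n=3$, $\alpha=1$ and $Z\subset\mathrm V$ is spanned by $p_4$ and $p_{14}$.
\end{lemma}

\begin{proof}
Each region consists of the points $p+te$, where $t\ge0$ and $p$ is a point of the region with $\min\rho_j=0$. We first subdivide the set of these $p$.

In I they are $(z,0,z;x+y,y)$, and in II they are $(0,x+z,z;y,y-x)$, with $x,y,z\ge0$. In both cases $\log W$ is linear on each of the six sectors where $x,y,z$ have a fixed order. The edges have $x,y,z\in\{0,1\}$. They are $p_1,\dots,p_7$ for I, and $p_1,p_4^*,p_6^*,p_8,\dots,p_{11}$ for II.

In III they are $(z,x+z,0;y,y-x)$ with $x,z,y+z\ge0$. We cut along $y=0$ and $y=x$. The edges are $p_1,p_8,p_9,p_{12},p_{13}$.

In IV they are $(0,z,0;x+y,y-z)$ with $x,y,z\ge0$. We cut along $y=z$ and $y=x+z$. The edges are $p_1,p_2,p_3,p_8,p_9$.

In V we have $\rho_2=\tau_2=0$, and we cut along $\tau_1=0$ and $\tau_1=\pm\rho_3$. The resulting cones are spanned by $\{p_2,p_5\}$, $\{p_4,p_5\}$, $\{p_4,p_{14},p_{10}^*\}$ and $\{p_8^*,p_{14},p_{10}^*\}$. At $p_2,p_4,p_5$ we have $W'=W$.

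On each of these cones none of $\tau_1$, $\tau_2$, $\tau_1-\tau_2$, $\rho_1-\rho_2$ changes sign. We now add the direction $e$ and cut along $\tau_1=0$ and $\tau_2=0$. Then $\Phi$ and the $\pi_j$ are linear on the pieces. Their edges are $e$, the points $p$ listed above, and the points $p+\tau_i(p)e$ with $\tau_i(p)>0$. The values of $\Phi$ there are $\Phi(e)$ and the entries of the table; at starred points they are the mirror images of the entries.

All these values are $\le0$ by (C0)--(C13). Let $Z$ be spanned by those edges of a piece where $\Phi=0$. The bound for $\Phi$ follows at once.

The values at $p_8$, $p_2+e$ and $p_3+2e$ are negative by (C0) and (C1). Those at $p_5+e$ and $p_6+e$ are the mean of $\Phi(p_4)$ and $\Phi(p_7+2e)$, so they are negative because $\{8,9\}\not\subset\mathcal E$. Up to stars, the possible edges of $Z$ are therefore as follows:
\[
\begin{array}{ll@{\qquad}ll}
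\mathcal E\subset\{1,2\}:&e,\ p_1,\ p_1+e;&\mathcal E=\{7\}:&p_3,\ p_7;\\
\mathcal E=\{3\}:&p_{12},\ p_{13};&\mathcal E=\{8\}:&p_4,\text{ and }p_{14}\text{ if }n=3;\\
\mathcal E=\{5\}:&p_2,\ p_5;&\mathcal E=\{9\}:&p_9+e\ \text{ or }\ p_7+2e;\\
\mathcal E=\{6\}:&p_9,\ p_3+e,\ p_7+e;&\mathcal E=\{4\}:&\text{none}.
\end{array}
\]
For $\mathcal E=\{10\},\{11\},\{12\},\{13\}$ the only edge is $p_6$, $p_{10}$, $p_{11}+e$, $p_{11}$, respectively. The two edges for $\{9\}$ cannot both occur, since the mean of their values is $\Phi(p_3+2e)<0$.

The edges for $\mathcal E\subset\{1,2\}$ and $\mathcal E=\{3\}$ equal their starred versions. In each other case either all the listed edges have $\tau_1>\tau_2$, or all have $\rho_1>\rho_2$. Starred and unstarred edges thus never lie in the same piece.

Assertion (b) can now be read off. Use $\pi_1,\pi_2$ for $\mathcal E\subset\{1,2\}$ and $\{3\}$, use $\pi_2,\pi_3$ for $\{11\}$, and use $\pi_1,\pi_3$ otherwise; the three vectors for $\{6\}$ span only a plane. Finally, a point of $Z$ with $\rho_1=\rho_2=\rho_3$ lies in the span of $e$ and $p_1$, or on the ray through $p_2$, $p_3$ or $p_3+e$. At these points $d=0$.
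\end{proof}

\begin{proposition}\label{suff}
Under the hypotheses of Theorem~{\rm\ref{main}(ii)} the estimate \eqref{dual} holds.
\end{proposition}

\begin{proof}
Let $f,g,h\in C_0^\infty$ have norm one in the spaces occurring in \eqref{dual}. We use a Littlewood--Paley decomposition with compactly supported kernels. Choose a radial $\varphi\in C_0^\infty(\{|x|<\frac14\})$ with $\hat\varphi=1+O(|\xi|^{4J})$, and put $\varphi_N=N^n\varphi(N\cdot)$. By the Paley--Wiener theorem, $\varphi-\varphi_{1/2}=\Delta^J\tilde\varphi$, where $\tilde\varphi\in C_0^\infty$ is supported in $|x|\le\hf$ and its Fourier transform is $O(|\xi|^{2J})$. Write
\[
f=\sum_R\Big(\varphi_{1/R}*(\chi_Rf)+\sum_{N>1/R}(\varphi_N-\varphi_{N/2})*(\chi_Rf)\Big).
\]
The terms are blocks in $\Omega_R$ of frequencies $N\ge1/R$, and they oscillate if $NR>1$. By \eqref{equiv} and Parseval's formula their sizes are $R^{-a'}\hake N^{-b'}c_1(R,N)$, with $\norm{c_1}_{\ell^2}\lesssim1$.

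We decompose $g$ in the same way, with coefficients $c_2$. For $h$ we start at $N=1$ instead of $N=1/R$. Its blocks oscillate if $N>1$, and their sizes are $R^aN^bc_3(R,N)$. All the series converge in $C_0^\infty$. Let $f_1,f_2,f_3$ be normalized blocks of $f,g,h$, with parameters $(R_j,N_j)$. By symmetry we need only sum the terms covered by Proposition~\ref{block}(i) or (ii). Let $V(p)$ be the bound given there, and put $N^*=\max(1,N_1,N_2)$.

\emph{The frequency of $h$.} If $N_3\ge N^*$, integration by parts and Leibniz' rule give
\[
|Q(f_1,f_2,f_3)|\lesssim(N^*/N_3)^KV(p).
\]
If $N_3<N^*$, then $N^*=N_1$ and $f_1$ oscillates. By \eqref{Bfour},
\[
Q(\Delta u,v,w)=-\sum_lQ(\p_lu,v,\p_lw)+c\int uvw\dd x .
\]
Iterating this identity, we bound $|Q(f_1,f_2,f_3)|$ by $C(N_3/N_1)^KV(p)$ plus finitely many terms $CN_1^{-2}|\int u_1f_2u_3|$. Here $u_1$ and $u_3$ are blocks with the parameters of $f_1$ and $f_3$, and $u_1$ oscillates.

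\emph{The product terms.} These vanish unless $R_1\approx R_2\approx R_3$, and then $R_3^aR_1^{-a'}R_2^{-a''}\lesssim1$ by (C1). Integration by parts and Sobolev's inequality bound them by
\[
CN_1^{-2}\min(N_2,N_3)^{n/2}\big(\max(N_2,N_3)/N_1\big)^K .
\]
Multiply by the weight $N_1^{-b'}\hake{N_2}^{-b''}N_3^b$. If $N_2\le N_3$, the result is $O(N_2N_3/N_1^2)$ by (C2) and $\beta\le1$. We then sum by Cauchy's inequality applied to $c_1$ and $c_3$. If $N_3\le N_2$, the result is $O((N_2/N_1)N_1^{-2-b'-b''}N_3^{b+n/2})$. Its sum over $1\le N_3\le N_1$ is $O(N_2/N_1)$, because (C2) and (C4) hold and are not both equalities. We then apply Cauchy's inequality to $c_1$ and $c_2$.

\emph{The main terms.} Summation over $N_3$ replaces $c_3$ by another sequence with bounded $\ell^2$ norm, evaluated at $(R_3,N^*)$. Take $K$ large compared with the Lipschitz constant of $\Phi$. By Proposition~\ref{block} and Lemma~\ref{fan} we are left with finitely many sums
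\begin{equation}\label{final}
\sum_p\Lambda\,2^{-\ep\dist(p,Z)}c_1(\pi_1p)\,c_2(\pi_2p)\,c_3(\pi_3p),
\end{equation}
where the $c_j$ are now indexed by logarithms. The face $Z$ lies in I--IV in case (i), and in V in case (ii).

By Lemma~\ref{fan}(a) and Hoffman's lemma, $\Lambda\lesssim(1+\dist(p,Z))^3$. This factor is absorbed by decreasing $\ep$. If $\pi_j$ is injective on $Z$, then the points within distance $t$ of $Z$ that have a given image under $\pi_j$ form a set of diameter $O(t)$. Hence
\[
\sum_p2^{-\ep\dist(p,Z)}c_j(\pi_jp)^2\lesssim1.
\]
By Lemma~\ref{fan}(b) this holds for two values of $j$, and Cauchy's inequality bounds \eqref{final}.

\emph{The exceptional case $n=3$, $\alpha=1$.} It concerns only the terms of Proposition~\ref{block}(ii). For those with $N_1>1$, the distance from $p$ to the exceptional face is comparable to its distance to the ray through $p_4$, so the preceding argument applies.

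The terms with $N_1\le1$ are summed over $N_1$ before any estimate is made. This produces $\varphi*(\chi_{R_1}f)$, a block of frequency $1$ and size $R_1^{-a'}c(R_1)$, where $\norm c_{\ell^2}\lesssim1$. By Lemma~\ref{elem}(a) and integration by parts, the weighted bound for such a term is
\[
CN_3^{-K}R_2^{3/2-a''}(R_3/R_1)^{a'},\qquad R_1\gtrsim R_3 .
\]
Since (C9) and the mirror image of (C11) are strict, we have $a''>3/2$ and $a'>0$. The sums over $N_3$ and $R_2$ converge, and Schur's test bounds the sum over $R_1$ and $R_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from \eqref{list} and Propositions~\ref{nec2} and~\ref{nec3}. Part (ii) is Proposition~\ref{suff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\alpha=\bar a$ and $\beta=\bar b$, and the five inequalities in (i) are (C1), (C2), (C5), (C6) and (C7). Suppose they are strict. Then (C9) is strict by adding (C1) and (C6), (C8) is strict by (C5), and (C10) is strict by (C7). The remaining conditions are strict because $0\le\bar a<a$, $\bar a+\bar b<1$ and $b>-\hf$. This proves (i).

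The conditions in (ii) are necessary by (i). They are sufficient because they give $\mathcal E\subset\{1,2\}$. The conditions in (iii) are necessary by Proposition~\ref{nec2}. They are sufficient because they give $\mathcal E=\{5\}$.
\end{proof}

\end{document}
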